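\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\mathrm d}
\newcommand{\sz}{\mathsf z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf
Generalized symmetries and conservation laws\\
of dispersionless Nyzhnyk equation\\ and of potential inviscid Burgers equations\par}

\vspace{7mm}\par\noindent\hspace*{5mm}\parbox{150mm}{\small
We find all local generalized symmetries, cosymmetries and conservation laws, with no bound on their order,
for the dispersionless Nyzhnyk equation and for the $n$th potential form of any genuinely nonlinear
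equation $h_1+A(h)h_2=0$.
The case $n=2$, $A=h$ is the submodel of the Nyzhnyk equation studied by Vinnichenko, Boyko and Popovych.
For every~$n$, apart from families parameterized by arbitrary differential functions,
there are exactly $N^2$ symmetries, $N^2$ cosymmetries and $N(N-1)/2$ conservation laws, where $N=n(n+1)/2$.
For $n=2$, one of these conservation laws is missing from the earlier classification.
For the Nyzhnyk equation itself, we prove that every generalized symmetry is a Lie symmetry
and that every cosymmetry is a conservation-law characteristic of order at most two.
Combining the two classifications shows exactly which symmetries and conservation laws of the submodel are hidden.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The (real symmetric potential) dispersionless Nyzhnyk equation
\begin{gather}\label{eq:dN}
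u_{txy}=(u_{xx}u_{xy})_x+(u_{xy}u_{yy})_y
\end{gather}
is an integrable model that originates from the system introduced in~\cite{nizh1980a}.
According to~\cite{boyk2024a,moro2021a}, its maximal Lie invariance algebra~$\mathfrak g$ is spanned by
\begin{gather*}
D^t(\tau)=\tau\p_t+\tfrac13\tau_t(x\p_x+y\p_y)-\tfrac1{18}\tau_{tt}(x^3+y^3)\p_u,\quad
D^{\rm s}=x\p_x+y\p_y+3u\p_u,\\
P^x(\chi)=\chi\p_x-\tfrac12\chi_tx^2\p_u,\quad
P^y(\rho)=\rho\p_y-\tfrac12\rho_ty^2\p_u,\\
R^x(\alpha)=\alpha x\p_u,\quad R^y(\beta)=\beta y\p_u,\quad Z(\sigma)=\sigma\p_u
\end{gather*}
with arbitrary smooth functions of~$t$ as parameters.
For $\rho\ne0,1$, the solutions invariant under $Q^\rho:=P^x(1)+P^y(\rho)$ have the form
\begin{gather}\label{eq:Ansatz}
u=w(z_1,z_2)-\frac{\rho_t}{6\rho}y^3,\quad z_1=2\int(1-\rho^{-3})\,\dd t,\quad z_2=\frac y\rho-x,
\end{gather}
where $w$ satisfies the equation
\begin{gather}\label{eq:Submodel}
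w_{122}+w_{22}w_{222}=0,
\end{gather}
see~\cite{vinn2024a}. This submodel is the second potential form of the inviscid Burgers equation.

Vinnichenko, Boyko and Popovych \cite[Section~8]{vinn2025a} classified the generalized symmetries,
cosymmetries and conservation laws of~\eqref{eq:Submodel} and of the first potential form,
and interpreted those of~\eqref{eq:Submodel} as hidden structures of~\eqref{eq:dN}.
Their work leaves two problems open.
First, in addition to infinite families, the lists for~\eqref{eq:Submodel} contain nine symmetries,
nine cosymmetries and two conservation laws that emerge from long integrations specific to this equation,
and no general pattern is known.
Second, to decide which objects are hidden, one has to know those of the equation~\eqref{eq:dN}.
Its generalized symmetries have been computed up to order five~\cite[Section~2]{boyk2024a}
and its conservation-law characteristics up to order two~\cite{moro2021a}.
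The more recent paper~\cite{vinn2026a} deals with Lie, point and contact symmetries of Nyzhnyk models.
In the present paper we solve both problems.

In Section~\ref{sec:Potential}, we replace~\eqref{eq:Submodel} by the equation
\begin{gather}\label{eq:Ln}
L:=w_{1,n}+A(w_{0,n})w_{0,n+1}=0,\qquad w_{k,l}:=\p^{k+l}w/\p z_1^k\p z_2^l,
\end{gather}
where $n\in\mathbb N$ is arbitrary and $A$ is any smooth function with $A'\ne0$.
Its symmetry-like objects are described in terms of the space~$\Pi$ of polynomials of degree less than~$n$ in two variables.
The exceptional symmetries, cosymmetries and conservation laws correspond to endomorphisms of~$\Pi$,
bilinear forms on~$\Pi$ and skew-symmetric forms on~$\Pi$, respectively
(Theorems~\ref{thm:Syms}, \ref{thm:Cosyms} and~\ref{thm:CLs}).
For~\eqref{eq:Submodel} this gives three exceptional conservation laws instead of two,
and Remark~\ref{rem:Missing} presents the missing one explicitly.
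Our coordinates extend those of~\cite{vinn2025a} by a $\Pi$-valued function that separates the variables.
The idea behind it is the quotient representation of Darboux-integrable systems
due to Anderson, Fels and Vassiliou~\cite{ande2009a}.

The equation~\eqref{eq:dN} is treated in Section~\ref{sec:dN}.
Theorem~\ref{thm:dNSyms} states that it has no higher symmetries,
and Theorem~\ref{thm:dNCLs} lists all its cosymmetries and conservation laws.
The new point of the latter theorem is completeness at all orders.
Second-order conservation laws go back to Morozov and Chang~\cite{moro2021a},
and we rederive them to keep the proof self-contained.
The order is bounded by studying the symbol of a solution of the determining equation on the characteristic variety.
Arguments of this type were used for the Einstein equations~\cite{ande1996a},
for nonlinear Poisson equations~\cite{brya2003A} and, recently, for the Euler equations~\cite{shev2026a}.

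In Section~\ref{sec:Induction}, we separate the induced objects of~\eqref{eq:Submodel} from the hidden ones.
Section~\ref{sec:Conclusion} summarizes the results.

All statements are local, and objects that coincide on solutions are identified.
We use two standard facts.
Locally, a differential function is a total divergence if and only if the Euler operators annihilate it,
and smooth parameters are allowed here \cite[Theorem~4.7]{olve1993A}.
For a normal, totally nondegenerate equation, such as~\eqref{eq:dN} or~\eqref{eq:Ln},
conservation laws are in one-to-one correspondence with their characteristics \cite[Theorem~4.26]{olve1993A},
and each characteristic is a cosymmetry.

\section{Symmetry-like objects of potential inviscid Burgers equations}\label{sec:Potential}

Let $\D_1$ and~$\D_2$ be the total derivatives, $h:=w_{0,n}$, $h_i:=\D_ih$ and $A=A(h)$, so that $L=h_1+Ah_2$.
In this section, functions are germs at a point of the infinite prolongation~$\mathcal L$ of~\eqref{eq:Ln} where $h_2\ne0$.
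Equalities hold on~$\mathcal L$, except for those called identities, which hold on the jet space.

\subsection{Coordinates and integrals}

Denote
\[
X:=\D_1+A\D_2,\quad Y:=h_2^{-1}\D_2,\quad \theta^k:=Y^k(z_2-Az_1),\quad k\geqslant0.
\]
Since $Xh=0$ and $Xh_2=-A'h_2^2$, we have $[X,Y]=0$ and $X\theta^k=0$.

Fix antiderivatives $B_k(h)$ of $(-A)^k$ with $B_0=h$, and set
\[
J_k:=w_{k,n-k}-B_k,\quad
I^m:=\sum_{j=0}^{m-1}\frac{(-z_2)^j}{j!}\D_1^jJ_{m-j},\quad
\zeta^{mj}:=\D_1^jI^m,
\]
where $0\leqslant k\leqslant n$ and $1\leqslant m\leqslant n$.
The identities $J_0=0$ and $\D_2J_{k+1}-\D_1J_k=(-A)^kL$ and the inversion of the definition of~$I^m$ give the identities
\begin{gather}\label{eq:DI}
\D_2I^m=\mathsf K_m^\dagger L:=\sum_{j=0}^{m-1}\frac{(-z_2)^j}{j!}\D_1^j\big((-A)^{m-1-j}L\big),\qquad
J_m=\sum_{j=0}^{m-1}\frac{z_2^j}{j!}\zeta^{m-j,j}.
\end{gather}
For~\eqref{eq:Submodel}, the functions $\zeta^{mj}$ and $(-1)^k\theta^k$ are those used in~\cite{vinn2025a}.

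Let $\Pi$ be the space of real polynomials of degree less than~$n$ in auxiliary variables $\sz=(\sz_1,\sz_2)$,
and let $N:=\dim\Pi=n(n+1)/2$.
Total derivatives act on coefficients and not on~$\sz$.
A superscript~$i$ marks a component in the monomial basis of~$\Pi$, and we sum over repeated component indices.
With $\ell:=\sz_2-A\sz_1-\theta^0=(\sz_2-z_2)-A(\sz_1-z_1)$, define the $\Pi$-valued functions
\begin{gather*}
p:=\frac{\ell^{n-1}}{(n-1)!},\quad
r:=\frac{\ell^n-(\sz_2-A\sz_1)^n}{n!},\quad
e_m:=\frac{(\sz_1-z_1)^{m-1}\sz_2^{n-m}}{(m-1)!\,(n-m)!},\quad
s:=\sum_{m=1}^nI^me_m.
\end{gather*}
Here $p$ and~$r$ depend only on $(h,\theta^0)$, and $r_{\theta^0}=-p$.
Finally, let $\mathrm T$ denote taking the Taylor polynomial of degree $n-1$ at $\sz=z$, and set
\begin{gather*}
U^1:=\sum_{k=0}^nB_k\frac{\sz_1^k\sz_2^{n-k}}{k!\,(n-k)!},\quad
U^2:=\sum_{m=1}^n\sum_{j\geqslant0}\zeta^{mj}\frac{(\sz_1-z_1)^{m+j}\sz_2^{n-m}}{(m+j)!\,(n-m)!},\\
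v:=\sum_{k+l<n}w_{k,l}\frac{(\sz_1-z_1)^k(\sz_2-z_2)^l}{k!\,l!}-\mathrm T(U^1+U^2)\in\Pi,
\end{gather*}
where $U^2$ is a formal series in $\sz_1-z_1$.

\begin{lemma}\label{lem:Coords}
The functions $z_1$, $\zeta^{mj}$, $h$, $\theta^k$ and~$v^i$ are coordinates on~$\mathcal L$, in which
\begin{gather*}
X=X_0+s^i\p_{v^i},\quad X_0:=\p_{z_1}+\sum\zeta^{m,j+1}\p_{\zeta^{mj}},\qquad
Y=Y_0+r^i\p_{v^i},\quad Y_0:=\p_h+\sum\theta^{k+1}\p_{\theta^k}.
\end{gather*}
\end{lemma}

\begin{proof}
Standard coordinates on~$\mathcal L$ are $z_1$, $z_2$ and the $w_{k,l}$ with $k=0$ or $l<n$.
We replace $z_2$ by~$\theta^0$, $w_{0,n+k}$ by~$\theta^k$ for $k\geqslant1$, $w_{m+j,n-m}$ by~$\zeta^{mj}$,
and the $w_{k,l}$ with $k+l<n$ by the~$v^i$.
Each of these changes is triangular and invertible.
It remains to compute $Xv$ and~$Yv$.

Let $U:=v+U^1+U^2$.
The identity $\p_{\sz_1}^k\p_{\sz_2}^lU|_{\sz=z}=w_{k,l}$ holds for $k+l<n$ by the definition of~$v$,
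and for $k+l=n$ by the second formula in~\eqref{eq:DI}.
Taking total derivatives of the former identities and using the latter, we get $\mathrm T\D_iU=0$.
Next, $\D_iU^1=h_i(\ell^n/n!-r)$ and $\mathrm T\ell^n=0$, while the series for $\D_1U^2$ telescopes to~$-s$.
This yields the identities
\begin{gather}\label{eq:Dv}
\D_1v=h_1r+s,\quad \D_2v=h_2r+q,\qquad q:=-\mathrm T\D_2U^2.
\end{gather}
By~\eqref{eq:DI}, $q=0$ on~$\mathcal L$. Hence $Xv=s$ and $Yv=r$.
\end{proof}

Let $\cI$ be the algebra of functions of~$z_1$ and finitely many~$\zeta^{mj}$,
and let $\cR$ be the algebra of functions of~$h$ and finitely many~$\theta^k$.
The derivatives $\p_{v^i}$ commute with~$X$ and~$Y$.
We regard $f_v:=(f_{v^i})$ as a $\Pi^*$-valued function.

\begin{lemma}\label{lem:Span}
On any open set, the values of~$p$ span~$\Pi$, and so do the values of $e_1,\dots,e_n$.
The Wronskian $W:=\det(p,Yp,\dots,Y^{N-1}p)$ is nonzero on an open dense set.
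\end{lemma}

\begin{proof}
The values of~$e_m$ span the polynomials $\sz_1^k\sz_2^{n-m}$ with $k<m$.
The components of~$p$ are nonzero constant multiples of the monomials $A^j(\theta^0)^k$, $j+k<n$,
which are linearly independent since $A'\ne0$.
For fixed~$h$, $W$ is a polynomial in the~$\theta^k$.
It does not vanish at the jet of the function $\theta^0=\mathrm e^{A(h)}$,
because the functions $A^j\mathrm e^{kA}$, $j+k<n$, form a fundamental system of solutions
of a linear ordinary differential equation with constant coefficients in the variable~$A$.
\end{proof}

\begin{theorem}\label{thm:Integrals}
The $z_2$-integrals of~\eqref{eq:Ln} constitute the algebra $\ker Y=\cI$. Moreover, $\ker X=\cR$.
\end{theorem}

\begin{proof}
Let $Yf=0$. Splitting with respect to the highest~$\theta^k$ shows that $f$ depends on no~$\theta^k$.
Then $f_h+f_v(r)=0$, and differentiation with respect to~$\theta^0$ gives $f_v(p)=0$.
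Since $Yf_v=0$, we obtain $f_v(Y^kp)=0$ for all~$k$.
Lemma~\ref{lem:Span} implies $f_v=0$, and thus $f_h=0$.

Let $Xf=0$. In the same way, $f$ depends on no~$\zeta^{mj}$.
Splitting $f_{z_1}+\sum_mI^mf_v(e_m)=0$ with respect to the~$I^m$ gives $f_{z_1}=0$ and $f_v(e_m)=0$.
Hence $f_v=0$ by Lemma~\ref{lem:Span}.
The reverse inclusions follow from Lemma~\ref{lem:Coords}.
\end{proof}

\subsection{Auxiliary results}

Introduce the Euler operators $\mathsf E:=\sum_k(-Y_0)^k\p_{\theta^k}$ and $\mathsf E_m:=\sum_j(-X_0)^j\p_{\zeta^{mj}}$.
They satisfy $\mathsf Er=-p$ and $\mathsf E_ms=e_m$.

\begin{lemma}\label{lem:Separation}
Let $Xf=\sum_j\kappa_jb_j$, where $\kappa_j\in\cI$, and the finitely many $b_j\in\cR$ are linearly independent over~$\mathbb R$.
Then
\[
f=\varrho+\sum_jf_jb_j,\quad\mbox{where}\quad \varrho\in\cR,\quad f_j\in c_j(v)+\cI,\quad c_j\in\Pi^*,\quad Xf_j=\kappa_j.
\]
The same is true with $(X,\cI,\cR)$ replaced by $(Y,\cR,\cI)$.
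\end{lemma}

\begin{proof}
Since $Xf_v=0$, Theorem~\ref{thm:Integrals} gives $f=g(v)+f^0$ with $g\in\cR\otimes\Pi^*$ and $f^0_v=0$.
Thus $g(s)+X_0f^0=\sum_j\kappa_jb_j$, and applying~$\mathsf E_m$ we get $g(e_m)=\sum_jb_j\mathsf E_m\kappa_j$.
We evaluate these equations at finitely many values of $(z_1,\zeta)$ for which the~$e_m$ span~$\Pi$.
This shows that $g=\sum_jb_jc_j$ with constant $c_j\in\Pi^*$.
The independence of the~$b_j$ then gives $\mathsf E_m(\kappa_j-c_j(s))=0$ for all~$m$,
so $\kappa_j-c_j(s)=X\alpha_j$ with $\alpha_j\in\cI$.
For $f_j:=c_j(v)+\alpha_j$, the difference $f-\sum_jf_jb_j$ lies in $\ker X=\cR$.
The second claim is proved in the same way with $r$, $\mathsf E$ and~$-p$ in place of $s$, $\mathsf E_m$ and~$e_m$.
\end{proof}

\subsection{Generalized symmetries}

Where $W\ne0$, define $\nu\in\cR\otimes\Pi^*$ by $\nu(Y^kp)=0$ for $k<N-1$ and $\nu(Y^{N-1}p)=1$.
By the Leibniz rule, $(Y^j\nu)(Y^kp)$ equals~$0$ if $j+k<N-1$ and $(-1)^j$ if $j+k=N-1$.
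Hence $\nu,Y\nu,\dots,Y^{N-1}\nu$ is a basis of~$\Pi^*$ whose first $N-1$ elements span the annihilator of~$p$.
Let $\pi_0,\dots,\pi_{N-1}\in\cR\otimes\Pi$ be the dual basis.

\begin{theorem}\label{thm:Syms}
The characteristics of generalized symmetries of~\eqref{eq:Ln} are exactly the functions
\begin{gather}\label{eq:Syms}
f=\mu\big|_{\sz=z}+\sum_{l<n}\alpha_lz_2^l,
\end{gather}
where $\alpha_l\in\cI$, $\mu\in\Gamma v+\cR\otimes\Pi$ for a constant $\Gamma\in\mathop{\rm End}\Pi$, and $Y\mu\in\cR p$.
Near a point with $W\ne0$, the admissible~$\mu$ are exactly
\begin{gather}\label{eq:Mu}
\mu=\sum_{j<N}\pi_jY^j\big(\beta+\nu(\Gamma v)\big)\quad\mbox{with arbitrary}\quad\beta\in\cR,\quad\Gamma\in\mathop{\rm End}\Pi.
\end{gather}
\end{theorem}

\begin{proof}
The invariance condition $(X+A'h_2)\D_2^nf=0$ is equivalent to $X(h_2^{-1}\D_2^nf)=0$,
that is, to $\D_2^nf=h_2\varrho$ with $\varrho\in\cR$.

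Suppose that $Y\mu=\varrho p$. Since $p$ vanishes to order $n-1$ at $\sz=z$, we have
$\D_2^l(\mu|_{\sz=z})=(\p_{\sz_2}^l\mu)|_{\sz=z}$ for $l<n$ and $\D_2^n(\mu|_{\sz=z})=h_2\varrho$.
Thus \eqref{eq:Syms} is a symmetry.

Conversely, let $\D_2^nf=h_2\varrho$ and $\mathsf f:=\sum_{l<n}(\D_2^lf)(\sz_2-z_2)^l/l!$.
Then $Y\mathsf f=\varrho\,p|_{\sz_1=z_1}$.
We apply the second version of Lemma~\ref{lem:Separation} to the coefficient of each~$\sz_2^l$ in this equality,
taking the powers of~$z_1$ as the independent elements of~$\cI$.
It gives $\mathsf f=\mu|_{\sz_1=z_1}+\sum_l\alpha_l\sz_2^l$ with $\mu$ and~$\alpha_l$ as stated.
Setting $\sz_2=z_2$, we obtain~\eqref{eq:Syms}.

Now let $W\ne0$ and $\phi:=\nu(\mu)$.
The vector $Y\mu$ is proportional to~$p$ if and only if $(Y^j\nu)(Y\mu)=0$ for all $j<N-1$.
By induction, this is equivalent to $(Y^j\nu)(\mu)=Y^j\phi$ for all $j<N$, that is, to $\mu=\sum_j\pi_jY^j\phi$.
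Since $Yv\in\cR\otimes\Pi$, such~$\mu$ lies in $\Gamma v+\cR\otimes\Pi$ if and only if $\phi\in\nu(\Gamma v)+\cR$.
In this case $Y\mu\in\cR\otimes\Pi$, so the proportionality factor lies in~$\cR$.
\end{proof}

\begin{corollary}\label{cor:gl}
Near a point with $W\ne0$, the algebra of generalized symmetries of~\eqref{eq:Ln} contains~$\Pi$ as an abelian ideal,
and its quotient by the centralizer of this ideal is isomorphic to $\mathfrak{gl}(N,\mathbb R)$.
\end{corollary}

\begin{proof}
For $\pi\in\Pi$, the symmetry with characteristic $\pi(z)$ acts on~$\mathcal L$ as $\pi^i\p_{v^i}$.
Its commutator with~\eqref{eq:Syms} has the characteristic $f_v(\pi)=(\Gamma\pi)(z)$.
Hence $f$ determines~$\Gamma$, and $f\mapsto-\Gamma$ is the adjoint representation on~$\Pi$.
It is surjective by~\eqref{eq:Mu}.
\end{proof}

\subsection{Cosymmetries}

For $1\leqslant m\leqslant n$, let
\[
\mathsf K_m:=\sum_{j=0}^{m-1}(-A)^{m-1-j}\frac{z_2^j}{j!}X^j.
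\]
The equality $Xz_2=A$ and the binomial formula, respectively, give
\begin{gather}\label{eq:K}
X\circ\mathsf K_m=\frac{z_2^{m-1}}{(m-1)!}X^m,\qquad \sum_m\mathsf K_me_m=p.
\end{gather}

\begin{theorem}\label{thm:Cosyms}
The cosymmetries of~\eqref{eq:Ln} are exactly the functions
\begin{gather}\label{eq:Cosyms}
f=\varrho+\sum_{m=1}^n\mathsf K_m\big(\alpha_m+C(v,e_m)\big),
\end{gather}
where $\varrho\in\cR$, $\alpha_m\in\cI$, and $C$ is an arbitrary constant bilinear form on~$\Pi$.
The form~$C$ is uniquely determined by~$f$.
\end{theorem}

\begin{proof}
The adjoint of the invariance condition is $\D_2^nXf=0$.
By Theorem~\ref{thm:Integrals}, it means that $Xf$ is a polynomial in~$z_2$ of degree less than~$n$ with coefficients in~$\cI$.
Since $X^me_m=0$ and $Xv=s$, we have $X^mC(v,e_m)\in\cI$.
Hence \eqref{eq:Cosyms} is a cosymmetry by~\eqref{eq:K}.
Also $f_v=C(\cdot,p)$, which determines~$C$.

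For the converse, we use the $z_1$-dependent basis of~$\Pi^*$ given by
\[
\epsilon_{kl}(\pi):=\p_{\sz_1}^k\p_{\sz_2}^l\pi\big|_{\sz=(z_1,0)},\quad k+l<n.
\]
It satisfies $X\epsilon_{kl}=\epsilon_{k+1,l}$, where $\epsilon_{kl}=0$ for $k+l=n$,
and $\epsilon_{kl}(p)=(-A)^k(-z_2)^j/j!$ with $j=n-1-k-l$.
So a cosymmetry~$f$ satisfies $Xf=\kappa(p)$, where $\kappa$ is an $\cI$-linear combination of the~$\epsilon_{0l}$.
Lemma~\ref{lem:Separation} with $b_i=p^i$ gives $f=\varrho+\phi(p)$,
where $\phi\in C(v,\cdot)+\cI\otimes\Pi^*$ and $X\phi=\kappa$.
For $\phi=\sum\phi_{kl}\epsilon_{kl}$, the last equation implies $\phi_{k-1,l}=-X\phi_{kl}$ when $1\leqslant k<n-l$.
Since $\phi_{m-1,n-m}=\phi(e_m)$, we get $\phi_{m-1-j,n-m}=(-X)^j\phi(e_m)$.
Therefore $\phi(p)=\sum_m\mathsf K_m\phi(e_m)$, which gives~\eqref{eq:Cosyms}.
\end{proof}

\subsection{Conservation laws}

We identify a current $(F^1,F^2)$ with the horizontal form $F^1\dd z_2-F^2\dd z_1$ and write it as $F\dd z_1+G\dd h$.
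On~$\mathcal L$ we have $\dd f=(Xf)\dd z_1+(Yf)\dd h$.
The current is thus conserved if $XG=YF$, and it is trivial if $(F,G)=(XH,YH)$ for some function~$H$.

\begin{theorem}\label{thm:CLs}
Every conserved current of~\eqref{eq:Ln} is equivalent to a current
\begin{gather}\label{eq:CCs}
\big(\alpha+C(v,s)\big)\dd z_1+\big(\beta-C(v,r)\big)\dd h,
\end{gather}
where $\alpha\in\cI$, $\beta\in\cR$, and $C$ is a constant skew-symmetric form on~$\Pi$.
All these currents are conserved.
The current~\eqref{eq:CCs} is trivial if and only if $C=0$ and,
for some $c\in\Pi^*$, we have $\alpha-c(s)\in X\cI$ and $\beta-c(r)\in Y\cR$.
Hence the space of conservation laws is isomorphic to
\[
\big((\cI/X\cI\oplus\cR/Y\cR)/\Pi^*\big)\oplus\textstyle\bigwedge^2\Pi^*.
\]
\end{theorem}

\begin{proof}
For~\eqref{eq:CCs}, $XG=-C(s,r)=C(r,s)=YF$, so the current is conserved.

Let $XG=YF$. Set $\phi_l:=\epsilon_{0l}(v)$, $l<n$.
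Then $X^k\phi_l=\epsilon_{kl}(v)$ for $k<n-l$, and $X^{n-l+j}\phi_l=\zeta^{n-l,j}$.
So the functions $X^k\phi_l$ can replace $(v,\zeta)$ as coordinates.
The operator~$X$ becomes the total derivative on the jet space with the independent variable~$z_1$,
the dependent variables~$\phi_l$ and the parameters $(h,\theta)$.
Let $\mathsf F_l$ be the corresponding Euler operators.
The vector fields $Y$ and $\p_{v^i}$ commute with~$X$, and their coefficients do not involve the $X^k\phi_l$.
Hence they commute with~$\mathsf F_l$.
It follows that $Y\mathsf F_lF=\mathsf F_lXG=0$, that is, $\mathsf F_lF\in\cI$.

In particular, $\mathsf F_lF$ does not depend on $(h,\theta)$.
Fixing the values of these parameters in~$F$ therefore changes~$F$ by an element of the image of~$X$.
Up to a trivial current, we can assume that $F$ is independent of $(h,\theta)$.
Since $\mathsf F_lF_{v^i}=0$, we have $F_{v^i}=XH_i$ with $H_i$ independent of $(h,\theta)$.
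The differences $\p_{v^j}H_i-\p_{v^i}H_j$ lie in $\ker X=\cR$ and hence are constants.
By the Poincar\'e lemma, $H_i=H_{v^i}+C_{ij}v^j$ for a function~$H$ independent of $(h,\theta)$
and a constant skew-symmetric matrix $(C_{ij})$.
Then $F-XH-C(v,s)$ does not depend on~$v$ and belongs to~$\cI$.
After subtracting $\dd H$, we have $F=\alpha+C(v,s)$ and $X\big(G+C(v,r)\big)=YF+C(s,r)=0$.
This proves~\eqref{eq:CCs}.

Suppose that \eqref{eq:CCs} equals $\dd H$.
Then $H_{v^i}-C_{ij}v^j\in\ker X=\cR$ and $H_{v^i}+C_{ij}v^j\in\ker Y=\cI$.
Differentiating with respect to~$v^j$, we get $C=0$.
Hence $H_{v^i}\in\cR\cap\cI=\mathbb R$, so $H=c(v)+H^0$ with $H^0_v=0$.
We obtain $X_0H^0=\alpha-c(s)$ and $Y_0H^0=\beta-c(r)$.
Fixing $(h,\theta)$ in the first equality and $(z_1,\zeta)$ in the second one gives the stated conditions.
They are obviously sufficient.
\end{proof}

\begin{theorem}\label{thm:Chars}
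The conservation law containing the current~\eqref{eq:CCs} has the characteristic
\[
-\mathsf E\beta-\sum_{m=1}^n\mathsf K_m\big(\mathsf E_m\alpha+2C(v,e_m)\big).
\]
\end{theorem}

\begin{proof}
We compute the divergence of each part of~\eqref{eq:CCs} off~$\mathcal L$ and integrate by parts.
In this proof, $\simeq$ means equality modulo divergences of tuples vanishing on~$\mathcal L$.
The coefficient of~$L$ is needed only on~$\mathcal L$.

For $\alpha\dd z_1$, the divergence is $-\D_2\alpha=-\sum\alpha_{\zeta^{mj}}\D_1^j\mathsf K_m^\dagger L$ by~\eqref{eq:DI}.
The adjoint of~$\mathsf K_m^\dagger$ is $\mathsf K_m$ with $X$ replaced by~$\D_1$, and $X=\D_1$ on~$\cI$.
This gives the characteristic $-\sum_m\mathsf K_m\mathsf E_m\alpha$.

The operator $\tilde X:=\D_1-(h_1/h_2)\D_2$ commutes with~$Y$ and satisfies $\tilde Xh=0$ and $\tilde X\theta^0=-L/h_2$.
So the divergence of $\beta\dd h$ is
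$h_2\tilde X\beta=-h_2\sum_k\beta_{\theta^k}Y^k(L/h_2)\simeq-(\mathsf E\beta)L$.

For the part with~$C$, we use~\eqref{eq:Dv}, the identity $h_2\tilde Xr=pL$
and the compatibility condition $\D_1q=\D_2s-pL$ of~\eqref{eq:Dv}.
The divergence is
\[
C(q,\D_1v-s)-C(q,s)-C(v,\D_2s+pL)\simeq-2C(q,s)-2C(v,p)L.
\]
By~\eqref{eq:DI}, $q=\mathcal DL$ for a $\Pi$-valued differential operator~$\mathcal D$ in~$\D_1$.
Since the total derivatives of~$L$ are functionally independent, the compatibility condition
gives the operator equality $\D_1\circ\mathcal D=\sum_me_m\mathsf K_m^\dagger-p$ on~$\mathcal L$.
By the Leibniz rule and~\eqref{eq:K}, there are $\Pi$-valued functions~$k_j$ such that
\[
\sum_m\mathsf K_m\big(g(e_m)\big)=g(p)+\sum_{j\geqslant1}(X^jg)(k_j)
\]
for every $\Pi^*$-valued function~$g$.
As $Xe_m=\D_1e_m$, the same expansion holds with $X$ replaced by~$\D_1$ on both sides.
Taking adjoints in the operator equality, we find $\mathcal D^\dagger g=-\sum_{j\geqslant1}(\D_1^{j-1}g)(k_j)$.
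We set $g=-C(s,\cdot)$ and use $\D_1^{j-1}s=X^jv$ to obtain
$C(q,s)\simeq\big(\sum_m\mathsf K_mC(v,e_m)-C(v,p)\big)L$.
Substituting this into the divergence completes the proof.
\end{proof}

\begin{remark}\label{rem:Missing}
For the submodel~\eqref{eq:Submodel} we have $N=3$.
Theorems~\ref{thm:Syms} and~\ref{thm:Cosyms} account for the nine exceptional symmetries
and the nine exceptional cosymmetries of~\cite{vinn2025a}.
However, $\dim\bigwedge^2\Pi^*=3$, whereas the list in \cite[Section~8.5]{vinn2025a} (arXiv version)
has two exceptional conservation laws.
With $g:=z_2w_{0,1}-w$ and $g_1:=\D_1g$, the third one is given by the identity
\begin{gather}\label{eq:Missing}
\begin{split}
\big(gh-z_2g_1-\tfrac23z_2^2h^2\big)L={}&\D_1\big(\tfrac12gh^2-\tfrac1{18}z_2^2h^3\big)\\
&+\D_2\big(\tfrac13gh^3-\tfrac16z_2^2h^4-\tfrac12z_2g_1h^2-\tfrac12g_1^2\big),
\end{split}
\end{gather}
which can be checked directly using $\D_2g=z_2h$.
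The derivative of this characteristic with respect to~$w$ is~$-h$.
For each characteristic in that list, this derivative is constant.
Hence \eqref{eq:Missing} is not in their span.
\end{remark}

\section{Symmetry-like objects of dispersionless Nyzhnyk equation}\label{sec:dN}

The notation of this section is independent of Section~\ref{sec:Potential}.
Let $a:=u_{xx}$, $b:=u_{xy}$, $c:=u_{yy}$ and $F:=b_t-(ab)_x-(bc)_y$, so that $a_y=b_x$ and $c_x=b_y$.
Coordinates on the infinite prolongation~$\mathcal E$ of~\eqref{eq:dN} are $t$, $x$, $y$ and the parametric derivatives
$u_{ijl}:=\p_t^i\p_x^j\p_y^lu$ with $ijl=0$.
Every other derivative is expressed via parametric ones of no higher order.
The total derivatives of~$F$ complete these coordinates to coordinates on the jet space.
Hence a function of order~$m$ vanishing on~$\mathcal E$ equals $\Delta F$
for a differential operator~$\Delta$ of order at most $m-3$.

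The linearization operator of~$F$ is
\begin{gather*}
\ell_F=\Phi(\D_t,\D_x,\D_y)-b_x\D_x^2-(a_x+c_y)\D_x\D_y-b_y\D_y^2,\\
\Phi(\omega,\xi,\eta):=\xi\eta(\omega-H),\quad H:=a\xi+c\eta+b\Big(\frac{\xi^2}\eta+\frac{\eta^2}\xi\Big),
\end{gather*}
with coefficients written to the left of total derivatives.
Set $\mathsf P_\varepsilon:=\ell_F-2\varepsilon(\D_x\circ b_x\D_x+\D_y\circ b_y\D_y)$.
Then $\mathsf P_1=-\ell_F^\dagger$.
The solutions of $\mathsf P_\varepsilon f=0$ on~$\mathcal E$ are thus
the characteristics of generalized symmetries for $\varepsilon=0$ and the cosymmetries for $\varepsilon=1$.

\subsection{Auxiliary results}

For a function~$g$ of order at most~$m$, define its symbol on~$\mathcal E$ by
\[
[g]_m(\xi,\eta):=\sum_{i+j+l=m}g_{u_{ijl}}H^i\xi^j\eta^l.
\]
It depends only on the restriction of~$g$ to~$\mathcal E$, since $\Phi$ vanishes at $\omega=H$.
It obeys the Leibniz rule, and the symbols of order $m+1$ of $\D_tg$, $\D_xg$ and $\D_yg$
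are $H[g]_m$, $\xi[g]_m$ and $\eta[g]_m$.

Let $b\ne0$. Then $\Phi$ is linear in~$\omega$ with coprime coefficients,
so it divides every polynomial vanishing at $\omega=H$.
Every nonzero multiple of~$\Phi$ contains a monomial divisible by $\omega\xi\eta$,
namely its lexicographically leading one. This proves the following property.
\begin{itemize}
\item[($*$)]
If $b\ne0$, no nonzero linear combination of the monomials $\omega^i\xi^j\eta^l$ with $ijl=0$ vanishes identically at $\omega=H$.
In particular, $[g]_m\equiv0$ only if $g$ has order less than~$m$ on~$\mathcal E$.
\end{itemize}
The last claim extends to points with $b=0$ by continuity.

\begin{lemma}\label{lem:Transport}
Let $\mathsf P_\varepsilon f=0$ on~$\mathcal E$, where $f$ has order at most~$k$ and $k\geqslant2$.
Then $S:=[f]_k$ satisfies on~$\mathcal E$ the equation
\begin{gather}\label{eq:Transport}
\mathcal XS+S_\xi\D_xH+S_\eta\D_yH
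=2\varepsilon\frac{b_x\xi^2+b_y\eta^2}{\xi\eta}S+2\varepsilon\delta_{k2}(\xi^2\D_xf+\eta^2\D_yf),
\end{gather}
where $\mathcal X:=\D_t-H_\xi\D_x-H_\eta\D_y$ and $\delta$ is the Kronecker delta.
\end{lemma}

\begin{proof}
We have $\mathsf P_\varepsilon f=\Delta F$ with $\Delta$ of order at most~$k$.
Linearizing this identity and restricting it to~$\mathcal E$, we get
$\mathsf P_\varepsilon\circ\ell_f+\mathsf R=\Delta\circ\ell_F$.
The operator~$\mathsf R$ comes from varying the coefficients of~$\mathsf P_\varepsilon$.
It has order at most four, and its fourth-order symbol is $-2\varepsilon\xi\eta(\xi^2\D_xf+\eta^2\D_yf)$.
Comparing the symbols of order $k+3$ shows that $\Delta-\ell_f$ has order less than~$k$.
We rewrite the operator equality as
\[
[\ell_F,\ell_f]+(\mathsf P_\varepsilon-\ell_F)\circ\ell_f+\mathsf R=(\Delta-\ell_f)\circ\ell_F
\]
and take its symbol of order $k+2$ at $\omega=H$. The right-hand side gives zero.
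The commutator gives the Poisson bracket of~$\Phi$ with the symbol of~$\ell_f$,
in which total derivatives act on the coefficients.
At $\omega=H$, this bracket equals $\xi\eta$ times the bracket of $\omega-H$ with~$S$,
and the latter bracket is the left-hand side of~\eqref{eq:Transport}.
The other two terms give $-\xi\eta$ times its right-hand side.
\end{proof}

We will take symbols of~\eqref{eq:Transport} at a second point $(\xi',\eta')$, treating $(\xi,\eta)$ as parameters.
If $g$ has order at most~$m$ and $m\geqslant2$, then
\begin{gather}\label{eq:T}
[\mathcal Xg]_{m+1}(\xi',\eta')=T\,[g]_m(\xi',\eta'),\\ \nonumber
T:=H(\xi',\eta')-H_\xi\xi'-H_\eta\eta'
=b\,\frac{(\xi\eta'-\eta\xi')^2(\xi^2\xi'+\eta^2\eta')}{\xi^2\eta^2\xi'\eta'}.
\end{gather}

\begin{lemma}\label{lem:Order}
Every solution of $\mathsf P_\varepsilon f=0$ on~$\mathcal E$, $\varepsilon\in\{0,1\}$, has order at most $1+\varepsilon$.
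\end{lemma}

\begin{proof}
By continuity, we may assume $b\ne0$.
Suppose that $f$ has order $k\geqslant2+\varepsilon$, so that the last term in~\eqref{eq:Transport} is absent.
Let $m$ be the highest order of the coefficients of the Laurent polynomial~$S$.
If $m\geqslant3$, then only $\mathcal XS$ contributes to the symbol of order $m+1$ of~\eqref{eq:Transport}.
Thus $T[S]_m(\xi',\eta')=0$, and since $T\not\equiv0$, this contradicts~($*$).

Hence $m\leqslant2$.
We take the third-order symbol of~\eqref{eq:Transport} at $(\xi',\eta')=(\xi,\eta)$.
There we have $T=0$, $[H]_2=2(\xi^3+\eta^3)$, $[b_x]_3=\xi^2\eta$ and $[b_y]_3=\xi\eta^2$.
Since $\xi S_\xi+\eta S_\eta=kS$, the result is
\[
2k(\xi^3+\eta^3)S=2\varepsilon(\xi^3+\eta^3)S.
\]
Therefore $S=0$, and ($*$) shows that the order of~$f$ is less than~$k$. This is a contradiction.
\end{proof}

The inequality $[H]_2\not\equiv0$ used in the last step is the genuine nonlinearity of~\eqref{eq:dN} in the sense of Lax.

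\subsection{Generalized symmetries}

\begin{theorem}\label{thm:dNSyms}
Every generalized symmetry of the dispersionless Nyzhnyk equation~\eqref{eq:dN} is equivalent to a Lie symmetry from~$\mathfrak g$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Order}, its characteristic has order at most one on~$\mathcal E$, so it is a contact symmetry.
The contact invariance algebra of~\eqref{eq:dN} is the first prolongation of~$\mathfrak g$ \cite[Section~2]{boyk2024a}.
\end{proof}

\subsection{Cosymmetries and conservation laws}

Denote
\begin{gather*}
G_0:=1,\quad G_1:=a,\quad G_2:=c,\quad G_3:=\ln|b|,\quad
G_4:=u_{tx}+\tfrac12a^2-bc,\quad G_5:=u_{ty}+\tfrac12c^2-ab,\\
G_6:=u_{tt}+2au_{tx}+2cu_{ty}-6abc-\tfrac23b^3.
\end{gather*}
For functions $\tau$, $\chi$ and~$\alpha$ of~$t$, let
\begin{gather*}
\Lambda^t(\tau):=\tau G_6+\tau_t\big(\tfrac12u_t+\tfrac13(u_xa+u_yc)+\tfrac23(xG_4+yG_5)\big)\\
\qquad\qquad{}+\tfrac16\tau_{tt}(xu_x+yu_y+x^2a+y^2c)+\tfrac1{36}\tau_{ttt}(x^3+y^3),\\
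\Lambda^x(\chi):=\chi G_4+\tfrac14\chi_t(u_x+2xa)+\tfrac18\chi_{tt}x^2,\qquad
M^x(\alpha):=\alpha a+\tfrac12\alpha_tx.
\end{gather*}
We define $\Lambda^y$ and~$M^y$ by permuting $x$ and~$y$, and we call the image under this permutation the mirror image.

\begin{theorem}\label{thm:dNCLs}
The cosymmetries of the dispersionless Nyzhnyk equation~\eqref{eq:dN} are exactly the functions
\begin{gather}\label{eq:dNChars}
\Lambda^t(\tau)+\Lambda^x(\chi)+\Lambda^y(\psi)+M^x(\alpha)+M^y(\beta)+\sigma+c_0\ln|u_{xy}|,
\end{gather}
where $\tau$, $\chi$, $\psi$, $\alpha$, $\beta$ and~$\sigma$ are arbitrary smooth functions of~$t$,
and $c_0$ is a constant, which is zero near points with $u_{xy}=0$.
Each of them is a conservation-law characteristic.
Hence the space of local conservation laws of~\eqref{eq:dN} is isomorphic to the space of the functions~\eqref{eq:dNChars}.
\end{theorem}

\begin{proof}
We first show that the functions~\eqref{eq:dNChars} are characteristics.
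Let $\simeq$ denote equality modulo total divergences.
We have $G_3F\simeq ab_x+cb_y=aa_y+cc_x\simeq0$.
For $G_6F$, put $p:=u_{tx}$, so that $p_x=a_t$ and $p_y=b_t$, and group the terms by their degree in~$u$.
In degree two, $u_{tt}u_{txy}\simeq0$.
The terms of degrees three and five are the following expressions and their mirror images:
\begin{gather*}
2apb_t-u_{tt}(ab)_x\simeq app_y-bpp_x\simeq\tfrac12p^2(b_x-a_y)=0,\\
\big(6abc+\tfrac23b^3\big)(ab)_x\simeq-3a^2b^2b_y-2ab^3b_x\simeq2ab^3(a_y-b_x)=0.
\end{gather*}
In degree four, we have
\begin{gather*}
-2ap(ab)_x=-p(a^2b)_x-\tfrac13p(a^3)_y\simeq\tfrac13(a^3b)_t,\\
-2ap(bc)_y\simeq2bc(b_xp+ab_t)\simeq2abcb_t-b^2ca_t.
\end{gather*}
Adding the mirror images and $-(6abc+\frac23b^3)b_t$, we get $-(ab^2c)_t\simeq0$.
Thus $G_3$ and~$G_6$ are characteristics.

Let $Q$ be one of the spanning vector fields of~$\mathfrak g$ other than~$D^{\rm s}$,
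and denote its prolongation by the same letter.
It preserves the form $F\,\dd t\wedge\dd x\wedge\dd y$, so $Qg$ is a characteristic whenever $g$ is.
The prolongation formula gives
\begin{gather}\label{eq:Generation}
\begin{split}&
D^t(\tau)G_6=-2\Lambda^t(\tau_t),\quad P^x(\chi)G_6=-4\Lambda^x(\chi_t),\\&
R^x(\alpha)G_6=2M^x(\alpha_t),\quad Z(\sigma)G_6=\sigma_{tt}.
\end{split}
\end{gather}
Hence all the functions~\eqref{eq:dNChars} are characteristics, and in particular so are $G_0,\dots,G_6$.

Now let $f$ be a cosymmetry near a point with $b\ne0$.
By Lemma~\ref{lem:Order}, its order is at most two, and \eqref{eq:Transport} holds with $k=2$ and $\varepsilon=1$.
Let $\nabla$ be the gradient with respect to the six second-order derivatives of~$u$.
By~\eqref{eq:T}, the third-order symbol of~\eqref{eq:Transport} at $(\xi',\eta')$ is the sum of terms linear in~$\nabla f$ and of
\[
T\sum f_{u_{ijl}u_{i'j'l'}}\,H(\xi,\eta)^i\xi^j\eta^l\,H(\xi',\eta')^{i'}\xi'^{\,j'}\eta'^{\,l'},\qquad i+j+l=i'+j'+l'=2.
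\]
In view of~($*$), the Hessian $\nabla^2f$ of any cosymmetry vanishes at each point where $\nabla f$ does.

The gradients $\nabla G_1,\dots,\nabla G_6$ form a basis, so $\nabla f=\sum_{i=1}^6\kappa_i\nabla G_i$ with smooth~$\kappa_i$.
At each point, we apply the preceding claim to the cosymmetry $f-\sum_i\kappa_iG_i$,
where the~$\kappa_i$ are frozen at their values at this point.
This gives $\nabla^2f=\sum_i\kappa_i\nabla^2G_i$, whence $\sum_i\nabla\kappa_i\otimes\nabla G_i=0$ and $\nabla\kappa_i=0$.
Thus $f=\sum_{i=0}^6\kappa_iG_i$, where all the~$\kappa_i$ have order at most one.

Each~$G_i$ satisfies~\eqref{eq:Transport}.
With $\varsigma:=\xi/\eta$ and $S_i:=[G_i]_2/(\xi\eta)$, the equation~\eqref{eq:Transport} for~$f$ therefore becomes
\begin{gather}\label{eq:Split}
\sum_{i=0}^6\big(S_i\mathcal X\kappa_i-2G_i(\varsigma\D_x\kappa_i+\varsigma^{-1}\D_y\kappa_i)\big)=0,
\end{gather}
where
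\begin{gather*}
\mathcal X=\D_t-(a+2b\varsigma-b\varsigma^{-2})\D_x-(c+2b\varsigma^{-1}-b\varsigma^2)\D_y,\\
S_0=0,\quad S_1=\varsigma,\quad S_2=\varsigma^{-1},\quad S_3=b^{-1},\quad
S_4=b\varsigma^2+2a\varsigma,\quad S_5=b\varsigma^{-2}+2c\varsigma^{-1},
\end{gather*}
and $S_6=b^2\varsigma^3+\dots+b^2\varsigma^{-3}$.
We split~\eqref{eq:Split} with respect to~$\varsigma$.
Note that a function of order at most one annihilated by~$\D_y$ depends only on $(t,x)$.

The coefficients of $\varsigma^{\pm5}$ give $\kappa_6=\kappa_6(t)$.
Subtracting $\Lambda^t(\kappa_6)$ from~$f$, we set $\kappa_6=0$.
The coefficients of $\varsigma^4$, $\varsigma^3$ and~$\varsigma^2$ then give
\begin{gather}\label{eq:Split2}
\D_y\kappa_4=0,\quad \D_y\kappa_1=2b\kappa_{4,x},\quad
\D_y\kappa_3=b(2\D_x\kappa_1+5a\kappa_{4,x}-\kappa_{4,t}).
\end{gather}
Hence $\kappa_1-2\kappa_{4,x}u_x$ depends only on $(t,x)$.
Since $\D_y\kappa_3$ is affine in second-order derivatives,
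the coefficient of~$ab$ in the third equation gives $9\kappa_{4,x}=0$.
Thus $\kappa_4=\kappa_4(t)$ and, by the mirror argument, $\kappa_5=\kappa_5(t)$.
Subtracting $\Lambda^x(\kappa_4)+\Lambda^y(\kappa_5)$, we set $\kappa_4=\kappa_5=0$.

Now \eqref{eq:Split2} and its mirror image read $\kappa_1=\kappa_1(t,x)$, $\kappa_2=\kappa_2(t,y)$,
$\D_y\kappa_3=2b\kappa_{1,x}$ and $\D_x\kappa_3=2b\kappa_{2,y}$.
So $\kappa_3$ is a function of $(t,x,u_x)$ and also a function of $(t,y,u_y)$.
Therefore $\kappa_1$, $\kappa_2$ and~$\kappa_3$ depend only on~$t$.
After subtracting $M^x(\kappa_1)+M^y(\kappa_2)$, the equation~\eqref{eq:Split} reduces to
$\kappa_{3,t}/b=2(\varsigma\D_x\kappa_0+\varsigma^{-1}\D_y\kappa_0)$.
Hence $\kappa_3$ is constant and $\kappa_0=\kappa_0(t)$, which proves~\eqref{eq:dNChars}.

Near a point with $b=0$, the representation~\eqref{eq:dNChars} holds on each side of the hypersurface $b=0$.
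Boundedness gives $c_0=0$.
The restriction of~\eqref{eq:dNChars} to this hypersurface then determines all the parameter functions,
so they agree on the two sides.
\end{proof}

\section{On induction of symmetries and conservation laws}\label{sec:Induction}

We return to the submodel~\eqref{eq:Submodel}, for which $h=w_{0,2}$ and $I^1=w_{1,1}+\frac12h^2$.
Consider an interval on which $\rho\ne0,1$ and either $\rho$ is constant or $\rho_t\ne0$.

A generalized symmetry of~\eqref{eq:Submodel} is \emph{induced} if it is the restriction
of a generalized symmetry of~\eqref{eq:dN} that is tangent to the set of $Q^\rho$-invariant solutions.
A conservation law of~\eqref{eq:Submodel} is \emph{induced} if it is the reduction
of a $Q^\rho$-invariant conservation law of~\eqref{eq:dN}, see, e.g.,~\cite{anco2020a}.
All other symmetries and conservation laws of~\eqref{eq:Submodel} are \emph{hidden}.

A conservation law of~\eqref{eq:dN} is $Q^\rho$-invariant when its characteristic~$g$ satisfies $Q^\rho g=0$.
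Under the ansatz~\eqref{eq:Ansatz}, we have $F=-\rho^{-1}\dot z_1L$, where $\dot z_1=2(1-\rho^{-3})$.
The contraction of $\dd t\wedge\dd x\wedge\dd y$ with~$Q^\rho$ is $\rho\dot z_1^{-1}\dd z_1\wedge\dd z_2$.
Up to sign, the reduced characteristic is therefore the result of substituting~\eqref{eq:Ansatz} into~$g$.

\begin{theorem}\label{thm:Induced}
(i) The induced generalized symmetries of~\eqref{eq:Submodel} are spanned by those with the characteristics
$3w-z_2w_{0,1}$, $w_{0,1}$, $\gamma(z_1)z_2$, $\sigma(z_1)$ and, if $\rho$ is constant,
$w_{1,0}$ and $3z_1w_{1,0}+z_2w_{0,1}$.

(ii) The induced conservation laws of~\eqref{eq:Submodel} are spanned by those with the characteristics
\[
\sigma(z_1),\quad \gamma(z_1)h-\gamma'(z_1)z_2,\quad \ln|h|,\quad
3h^2-4(1-\rho^{-3})I^1,\quad 3h^2+4(\rho^3-1)I^1
\]
and, if $\rho$ is constant, $3(\rho^3-1)^2(w_{2,0}-hw_{1,1})+5\rho^3h^3$.

Here $\gamma$ and~$\sigma$ are arbitrary smooth functions.
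In particular, all symmetries and conservation laws of order greater than one and two, respectively, are hidden,
and so are all the conservation laws~\eqref{eq:CCs} with $C\ne0$.
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{thm:dNSyms}, an inducing symmetry is an element~$Q$ of~$\mathfrak g$.
Tangency means that the characteristic of $[Q,Q^\rho]$ vanishes on all $Q^\rho$-invariant solutions.
The values of $w$, $w_{1,0}$ and $w_{0,1}$ at a point are arbitrary, so $[Q,Q^\rho]$ is pointwise proportional to~$Q^\rho$.
The form of the elements of~$\mathfrak g$ shows that the factor is a constant.
Hence the inducing symmetries constitute the normalizer of $\langle Q^\rho\rangle$ in~$\mathfrak g$.
The symmetries induced by this normalizer were computed in \cite[Section~5]{vinn2025a}, and they are those listed in~(i).

(ii) The prolongation of~$Q^\rho$ annihilates $\sigma$ and $\ln|b|$ and acts on the other summands of~\eqref{eq:dNChars} by
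\begin{gather*}
\Lambda^t(\tau)\mapsto\Lambda^x\big(\tfrac23\tau_t\big)+\Lambda^y\big(\tfrac23\rho\tau_t-4\rho_t\tau\big),\quad
\Lambda^x(\chi)\mapsto M^x\big(\tfrac12\chi_t\big),\quad
\Lambda^y(\psi)\mapsto M^y\big(\tfrac12\rho\psi_t-2\rho_t\psi\big),\\
M^x(\alpha)\mapsto\tfrac12\alpha_t,\quad M^y(\beta)\mapsto\tfrac12\rho\beta_t-\rho_t\beta.
\end{gather*}
By Theorem~\ref{thm:dNCLs}, the invariant characteristics are thus spanned by $\sigma$,
the sums $M^x(\alpha)+M^y(\beta)$ with $\alpha_t+\rho\beta_t-2\rho_t\beta=0$,
$\ln|b|$, $\Lambda^x(1)$, $\Lambda^y(\rho^4)$ and, for constant~$\rho$, $G_6$.
We substitute~\eqref{eq:Ansatz}, under which $a=h$, $b=-h/\rho$ and $c=h/\rho^2-\rho_ty/\rho$.
In the same order, this gives the listed functions, up to constant factors and a summand of the form $\sigma(z_1)$.
In the second family, $\gamma=\alpha+\beta/\rho^2$ satisfies $\gamma_t=\frac12\alpha_t\dot z_1$ and can be arbitrary.

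None of the characteristics in~(ii) involves $w$, $w_{1,0}$ or~$w_{0,1}$, so none depends on~$v$.
By Theorem~\ref{thm:Chars}, they all have $C=0$.
\end{proof}

\section{Conclusion}\label{sec:Conclusion}

The classification of local symmetry-like objects of the submodel~\eqref{eq:Submodel} from~\cite{vinn2025a}
has been extended to all the equations~\eqref{eq:Ln} and completed by the conservation law~\eqref{eq:Missing}.
The exceptional objects are governed by the space~$\Pi$ of polynomials that can be added to~$w$
without changing $h$ and the $z_2$-integrals.
In particular, the nine exceptional symmetries of~\eqref{eq:Submodel} represent the algebra $\mathfrak{gl}(3,\mathbb R)$.
These results hold where $w_{0,n+1}\ne0$, and the explicit formula~\eqref{eq:Mu} also requires $W\ne0$.
For~\eqref{eq:Submodel}, the corresponding restrictions are implicit in the denominators of the formulas of~\cite{vinn2025a}.

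The equation~\eqref{eq:dN}, although integrable, has no local higher symmetries and no local conservation laws
with characteristics of order greater than two.
By~\eqref{eq:Generation}, all its conservation laws except the logarithmic one
are generated from the single characteristic~$G_6$ by Lie symmetries.
This allowed us to determine all the hidden symmetries and conservation laws related to the reductions~\eqref{eq:Ansatz}.

We have not considered nonlocal objects, the other submodels of~\eqref{eq:dN} or the other Nyzhnyk models from~\cite{vinn2026a}.
The proof of Lemma~\ref{lem:Order} rests on the irreducibility of the characteristic curve and on genuine nonlinearity,
so it is natural to try it on the other dispersionless models.

\end{document}
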